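\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lll}{Local Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{A short proof of the approximate packing theorem\\
for independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti and Tran proved that a multipartite graph with parts of size at
least $n$, maximum degree at most $(1-\eps)n$ and local degree at most
$\gamma(\eps)n$ has $(1-\eps)n$ pairwise disjoint independent transversals.
We give a short proof whose only external ingredient is the symmetric
Lov\'asz Local Lemma. We view the whole packing as one independent transversal
of a graph with red and blue edges. We find that transversal using a bounded
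number of nibble steps, tracking only part sizes and degrees.
\end{abstract}

\section{Introduction}

A \emph{multipartite graph} is a finite graph with a partition of its vertices
into independent sets, called \emph{parts}. An \emph{independent transversal}
is an independent set with exactly one vertex in each part. The \emph{local
degree} is the largest number of neighbours that a vertex has in one part. We
give a new proof of the following theorem.

\begin{theorem}[Chakraborti and Tran \cite{CT}]\label{thm:pack}
For every $0<\eps<1$ there is $\gamma>0$ such that the following holds for
every positive integer $n$. If $G$ is a multipartite graph with parts
$V_1,\dots,V_k$ of size at least $n$, maximum degree at most $(1-\eps)n$ and
local degree at most $\gamma n$, then $G$ has at least $(1-\eps)n$ pairwise
disjoint independent transversals.
\end{theorem}

\paragraph{Previous results.}
Extending work of Reed and Sudakov \cite{RS}, Loh and Sudakov \cite{LS} proved
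that these hypotheses give one independent transversal, and conjectured that
they give $n$ disjoint ones. We know of two proofs of Theorem~\ref{thm:pack}.

The original proof \cite{CT} nests one nibble inside another, each with
$\Theta(\log^3 n)$ steps. It maintains four families of estimates in the inner
loop, using the inequalities of Chernoff, Hoeffding and Talagrand, and it
reduces the local degree with two partition lemmas.

Recently Zhang \cite{Z} proved the full Loh--Sudakov conjecture, even under an
Ore-type degree condition. That proof uses a weighted nibble with more than
$n^{1/3}$ rounds, which tracks conflict counts, weights at vertices and
colours, and weights of all large vertex--colour rectangles. A completion stage
based on Hall's theorem and a splitting argument follow. Zhang's theorem is
stronger than Theorem~\ref{thm:pack}, and we do not reprove it.

\paragraph{What is new.}
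We replace the packing problem by a statement about a single transversal.
Suppose each edge of a multipartite graph is coloured red or blue. Write $R(x)$
and $B(x)$ for the red and blue neighbourhoods of $x$, and put
$N(x)=R(x)\cup B(x)$ and $d(x)=|N(x)|$. Call the graph an
\emph{$(n,D,\ell)$-graph} if every part has exactly $n\ge1$ vertices and, for
all vertices $x,z$ and all parts $Q$,
\[
|R(x)|\le D,\qquad |B(x)|\le D,\qquad
|N(x)\cap Q|\le \ell,\qquad |R(x)\cap B(z)|\le \ell .
\]
These four bounds are preserved when vertices are deleted.

\begin{theorem}\label{thm:two}
For every $0<\eps<1$ there is $\gamma>0$ such that every
$(n,(1-\eps)n,\gamma n)$-graph has an independent transversal.
\end{theorem}

With no blue edges this is the Loh--Sudakov theorem, which we therefore reprove
along the way. In general the maximum degree may be almost $2n$. The new
contributions are Theorem~\ref{thm:two}, the deduction of
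Theorem~\ref{thm:pack} from it, and a short analysis of the nibble step. We
reveal the random choices one at a time and compare each count with the sum of
its conditional means. One elementary lemma then supplies every concentration
estimate, and conflicts between chosen vertices need no separate estimate.
There is no outer nibble, no weighting and no matching argument.

\paragraph{Borrowed ideas.}
Products with complete graphs were used for list packing by Mudrock \cite{M}
and by Kaul and Mudrock \cite{KM}. Kelly, K\"uhn and Osthus \cite{KKO} showed
that, to colour a union of nearly disjoint graphs with boundedly many at each
vertex, it suffices to bound the degree of each graph separately. Their theorem
concerns list and correspondence colouring, where the local degree is one.
Theorem~\ref{thm:two} is an analogue for linear local degree and holds for the
same underlying reason, but we do not use their result. Our random step is a
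variant of the wasteful procedure of \cite{RS,LS}, with standard equalizing
coins (see \cite{MR}). The martingale estimate is a weak form of Freedman's
inequality \cite{F}. The last step of Corollary~\ref{cor:sparse} is due to Alon
\cite{A88}, and repeated halving comes from \cite{A92,LS}.

The only result we quote is the following (see \cite[Chapter 5]{AS}).

\begin{lll}
Suppose that each of finitely many events has probability at most $q$ and is
mutually independent of all but at most $d$ of the others. If $eq(d+1)\le1$,
then with positive probability none of them occurs.
\end{lll}

\section{A packing is a single transversal}

\begin{proof}[Proof of Theorem~\ref{thm:pack} from Theorem~\ref{thm:two}]
Take $\gamma$ from Theorem~\ref{thm:two}, delete vertices so that $|V_i|=n$ for
all $i$, and put $m=\lceil(1-\eps)n\rceil\le n$. If $\gamma n<1$, then $G$ has
no edges and the result is trivial. So assume $\gamma n\ge1$.

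Let $H$ have vertex set $V(G)\times[m]$ and parts $V_i\times\{c\}$. Join
$(u,c)$ to $(v,c)$ in red when $uv\in E(G)$, and join $(v,c)$ to $(v,c')$ in
blue when $c\ne c'$. Red degrees are at most $(1-\eps)n$, and blue degrees
equal $m-1<(1-\eps)n$. The vertex $(v,c)$ has at most $\gamma n$ neighbours in
$V_i\times\{c\}$, and at most one in $V_i\times\{c'\}$ for $c'\neq c$. A red
neighbourhood lies in some $V(G)\times\{c\}$ and a blue one in some
$\{v\}\times[m]$, so they share at most one vertex.

Thus $H$ is an $(n,(1-\eps)n,\gamma n)$-graph and has an independent
transversal $T$. The $m$ sets $\{v:(v,c)\in T\}$ are transversals of $G$. They
are independent because $T$ spans no red edge, and pairwise disjoint because
$T$ spans no blue edge.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:two}. Logarithms are natural.

\section{One concentration lemma}

Let $H$ be a multipartite graph with parts of size $n$ and maximum degree at
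most $2n$. Two parts are \emph{adjacent} if an edge joins them; this defines a
distance between parts. Suppose that finitely many independent random
\emph{trials}, each belonging to some part, are performed in a fixed order.
Write $\PP_j$ and $\E_j$ for probability and expectation conditional on the
trials before the $j$th.

A \emph{counter} is a sum $Z=\sum_j Z_j$ whose \emph{increments} $Z_j\ge0$ are
each determined by the first $j$ trials. Its \emph{drift} is the random
variable
\[
Z^*=\sum_j\E_jZ_j .
\]
The counter is \emph{local} to a part $P$ if $Z$ and $Z^*$ are determined by
the trials belonging to parts within distance two of $P$.

\begin{lemma}\label{lem:conc}
Let $n$ be sufficiently large and $1\le b\le n^{4/5}$. Assign to each part at
most $n^4$ counters local to it. Suppose that, in every outcome, their
increments are at most $b$ and their drifts are at most $n$. Then there is an
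outcome in which all these counters satisfy
\[
|Z-Z^*|\le\sqrt{bn}\,\log n .
\]
\end{lemma}

\begin{proof}
Put $s=\sqrt{bn}\log n\le n$ and $\theta=\pm s/(2bn)$, so that
$|\theta Z_j|\le1$. Since $e^t\le1+t+t^2$ for $|t|\le1$, and $Z_j^2\le bZ_j$,
\[
\E_je^{\theta Z_j}\le 1+(\theta+\theta^2b)\,\E_jZ_j
\le\exp\bigl((\theta+\theta^2b)\,\E_jZ_j\bigr).
\]
Taking conditional expectations one trial at a time gives
$\E\exp\bigl(\theta Z-(\theta+\theta^2b)Z^*\bigr)\le1$. As $Z^*\le n$, we get
$\E e^{\theta(Z-Z^*)}\le e^{\theta^2bn}$. Markov's inequality, for both signs
of $\theta$, yields
\[
\PP\bigl(|Z-Z^*|>s\bigr)\le2e^{\theta^2bn-|\theta|s}=2n^{-(\log n)/4}.
\]
Each part is adjacent to at most $2n^2$ others, so there are $O(n^8)$ parts
within distance four of it. Hence each event $|Z-Z^*|>s$ is mutually
independent of all but $O(n^{12})$ of the others, and the Local Lemma applies.
\end{proof}

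\section{The nibble step}

Here is the idea. Suppose that red and blue degrees are at most $\lambda n$,
and let each part pick a vertex with a small probability $p$. Each part loses
about a fraction $2\lambda p$ of its vertices. A red neighbourhood loses about
a fraction $p$ because parts are completed, and at least about a further
fraction $\lambda p$ through blue edges and equalizing coins. Since
$p+\lambda p>2\lambda p$, degrees shrink faster than parts.

\begin{lemma}\label{lem:step}
Let $0<\eps<1$ and $0<\lambda\le1-\eps$, and put
\[
p=\frac{\eps}{12},\qquad \kappa=\frac{1+p^2}{1+2p^2}<1 .
\]
Let $n$ be sufficiently large in terms of $\eps$ and $\lambda$, and let
$1\le\ell\le n^{4/5}/2$. For every $(n,\lambda n,\ell)$-graph $H$ there is an
$(n',\kappa\lambda n',\ell)$-graph $H'$ with $n'\ge n/2$ such that, if $H'$ has
an independent transversal, then so does $H$.
\end{lemma}

We allow $H'$ to have no parts, in which case the empty set is an independent
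transversal.

\begin{proof}
Perform the following independent trials, in any fixed order.
\begin{itemize}
\item Each part \emph{picks} at most one of its vertices: each vertex with
probability $p/n$, and none with probability $1-p$.
\item Each vertex $y$ tosses a coin that shows heads with probability
$(2\lambda n-d(y))p/n\in[0,2p]$. This trial belongs to the part of $y$.
\end{itemize}
A trial \emph{hits} $y$ if it is the coin of $y$ and shows heads, or if it
picks a neighbour of $y$. A picked vertex is \emph{accepted} if no earlier
trial hit it. The set $I$ of accepted vertices is independent, because the
later of two adjacent picked vertices is never accepted.

\medskip\noindent\emph{A counter for each part $P$.}
Let $Y_j$ be the number of vertices of $P$ hit by trial $j$. Then $Y_j\le\ell$,
the counter $Y=\sum_jY_j$ is local to $P$, and
\begin{equation}\label{eq:part}
Y^*=\sum_{y\in P}\bigl((2\lambda n-d(y))+d(y)\bigr)\frac pn=2\lambda pn\le n .
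\end{equation}

\medskip\noindent\emph{A counter for each neighbourhood.}
Let $S=R(x)$; for $S=B(x)$, exchange the colours throughout. Say that a trial
\emph{marks} $y\in S$ if
\begin{itemize}
\item it is the coin of $y$ and shows heads, or
\item it picks a blue neighbour of $y$, or
\item it picks a vertex in the part of $y$, and that vertex is accepted.
\end{itemize}
Let $Z_j$ be the number of vertices of $S$ marked for the first time by trial
$j$. Then $Z=|S|-|S^\circ|$, where $S^\circ$ is the set of vertices of $S$ that
are never marked. A coin marks at most one vertex. When a part $Q$ picks $z$,
it marks only vertices of $R(x)\cap B(z)$ and $R(x)\cap Q$. Hence
$Z_j\le2\ell$.

Let $f(y)$ be the number of vertices in the part of $y$ that have not yet been
hit when that part makes its pick. The three ways of marking $y$ involve
different trials, so
\begin{equation}\label{eq:h}
\begin{split}
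h(y):=\sum_j\PP_j(\text{trial $j$ marks $y$})
&=\bigl((2\lambda n-d(y))+|B(y)|+f(y)\bigr)\frac pn\\
&=\bigl(2\lambda n-|R(y)|+f(y)\bigr)\frac pn\le 3p .
\end{split}
\end{equation}
The contribution of $y$ to $Z^*$ is the sum defining $h(y)$, stopped after the
first trial that marks $y$. For $y\in S^\circ$ it is the whole sum. Therefore
\begin{equation}\label{eq:drift}
\sum_{y\in S^\circ}h(y)\le Z^*\le\sum_{y\in S}h(y)\le 3pn\le n .
\end{equation}
Both the event that trial $j$ marks $y$ and its conditional probability depend
only on trials belonging to the part of $y$ or to adjacent parts. So $Z$ is
local to the part of $x$.

\medskip\noindent\emph{A good outcome.}
We have assigned $2n+1$ counters to each part. By Lemma~\ref{lem:conc} with
$b=2\ell$, we can fix an outcome in which every counter differs from its drift
by at most $n^{9/10}\log n\le\lambda p^2n$. Put
\[
n'=\lceil(1-2\lambda p-p^2)n\rceil,\qquad \nu=n'/n\ge1-3p\ge\tfrac12 .
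\]
By \eqref{eq:part}, every part has at least $n'$ vertices that are never hit.
Form $H'$ by deleting the parts that meet $I$, and keeping $n'$ such vertices
in each remaining part. No vertex of $H'$ has a neighbour in $I$. So adding $I$
to an independent transversal of $H'$ gives one of $H$.

It remains to bound the degrees in $H'$. For each red or blue neighbourhood $S$
we have $S\cap V(H')\subseteq S^\circ$, since a marked vertex is hit or lies in
a part that meets $I$. Also $f(y)\ge n'$ for every $y$, so \eqref{eq:h} gives
$h(y)\ge(\lambda+\nu)p$. By \eqref{eq:drift},
\[
(\lambda+\nu)p\,|S^\circ|\le Z^*\le Z+\lambda p^2n
\le\lambda n-|S^\circ|+\lambda p^2n .
\]
Rearranging and substituting $n=n'/\nu$, we obtain
\[
|S^\circ|\le\frac{(1+p^2)\,\lambda n'}{\nu+\lambda\nu p+\nu^2p}.
\]
Since $\nu\ge1-2\lambda p-p^2\ge1-3p$ and $1-\lambda\ge12p$, the denominator is
at least
\[
(1-2\lambda p-p^2)+(\lambda p-3p^2)+(p-6p^2)=1+(1-\lambda)p-10p^2\ge1+2p^2 .
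\]
Thus $|S^\circ|\le\kappa\lambda n'$, as required.
\end{proof}

\begin{corollary}\label{cor:sparse}
Let $0<\eps<1$ and let $n$ be sufficiently large in terms of $\eps$. Then every
$(n,(1-\eps)n,2n^{3/4})$-graph has an independent transversal.
\end{corollary}

\begin{proof}
Choose $t=t(\eps)$ with $\kappa^t\le1/12$. Apply Lemma~\ref{lem:step} with
$\lambda=(1-\eps)\kappa^i$ for $i=0,\dots,t-1$ in turn, keeping $\ell=2n^{3/4}$
fixed. The part size stays at least $n/2^t$, so for large $n$ the hypotheses
hold each time. It now suffices to find an independent transversal in a graph
with parts of some size $a\ge1$ and maximum degree at most $a/6$.

Choose a uniformly random vertex from each part, independently. For each edge,
the event that both ends are chosen has probability $a^{-2}$. It is mutually
independent of the events for edges that avoid its two parts. At most $a^2/3$
edges, including itself, meet these two parts. As $e/3<1$, the Local Lemma
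applies.
\end{proof}

\section{Halving}

To pass from $\ell=2n^{3/4}$ to $\ell=\gamma n$, we shrink the parts until
their size is less than $1/\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $n_0$ be sufficiently large in terms of $\eps$, and put $\gamma=1/(3n_0)$.
Call a graph \emph{$n$-good} if it is an
\[
\bigl(n,\ (1-\eps)n+n^{3/4},\ \gamma n+n^{3/4}\bigr)\text{-graph}.
\]
We claim that, for $n\ge n_0$, any $n$-good graph can be made $n'$-good by
shrinking each part to size $n'=\lceil n/2-\sqrt n\log n\rceil$. Note that
$n/3\le n'<n$, and that the red and blue degrees of an $n$-good graph are at
most $n$.

Keep each vertex independently with probability $1/2$. For each part $P$, count
the kept vertices in $P$ and in every nonempty set of the form
\[
R(x),\qquad B(x),\qquad N(x)\cap Q,\qquad R(x)\cap B(z),
\]
where $x\in P$, $Q$ is a part and $z$ is a vertex. These are at most
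$1+n(2+2n+n^2)\le n^4$ counters, all local to $P$. The counter for a set $S$
has increments at most $1$ and drift $|S|/2\le n$. By Lemma~\ref{lem:conc},
there is an outcome in which each counter is within $\sqrt n\log n$ of $|S|/2$.

Every part then keeps at least $n'$ vertices, and we trim it to exactly $n'$.
If one of the counted sets has size at most $\beta n+n^{3/4}$, where
$0\le\beta\le1$, then the number of its kept vertices is at most
\[
\frac{\beta n+n^{3/4}}2+\sqrt n\log n
\le\beta n'+\frac{n^{3/4}}2+2\sqrt n\log n
\le\beta n'+(n')^{3/4}.
\]
The last inequality holds for all large $n$, regardless of $\beta$, because
$2^{-3/4}>1/2$. Taking $\beta=1-\eps$ and $\beta=\gamma$ proves the claim.

Now let $H$ be an $(n,(1-\eps)n,\gamma n)$-graph. If $n<3n_0$, then
$\gamma n<1$, so $H$ has no edges and we are done. Otherwise, as $H$ is
$n$-good, we can apply the claim repeatedly until the part size first falls
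below $3n_0$. This gives an $a$-good graph with $n_0\le a<3n_0$. Since
\[
(1-\eps)a+a^{3/4}\le(1-\eps/2)a
\qquad\text{and}\qquad
\gamma a+a^{3/4}\le1+a^{3/4}\le2a^{3/4},
\]
Corollary~\ref{cor:sparse}, with $\eps/2$ in place of $\eps$, gives an
independent transversal of this graph. It is also an independent transversal
of $H$.
\end{proof}

\end{document}
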